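\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\HH}{\mathrm H}
\newcommand{\HT}{\widehat{\mathrm H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Lifting semisimple Hopf algebras beyond the cosemisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
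Let $H$ be a semisimple Hopf algebra with unimodular dual over an algebraically closed field of characteristic $p>0$. We show that the tensor category of $H$-modules always lifts modulo $p^2$. We also show that a fusion category lifts to characteristic zero as soon as it has a lifting modulo $p^2$ of nonzero global dimension. It follows that the module category of every involutory semisimple Hopf algebra of dimension not divisible by $p^2$ lifts to characteristic zero. For odd $p$, we prove that $H$ is involutory unless $p^2$ divides the signature of $S^2$; in particular this holds if $\dim H<p^2$. Higher powers of $p$ are not treated.
\end{abstract}

\maketitle

\section*{Introduction}
This paper is about passing from characteristic $p$ to characteristic zero for semisimple Hopf algebras that need not be cosemisimple. The model is the following result of Etingof and Gelaki \cite[Theorems 2.1 and 3.1]{EG}.

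\begin{thm}\label{T:EG}
A semisimple and cosemisimple Hopf algebra over an algebraically closed field of positive characteristic lifts to the ring of Witt vectors, and its antipode satisfies $S^2=\id$.
\end{thm}

Etingof, Nikshych and Ostrik extended the lifting statement to fusion categories of nonzero global dimension \cite[Theorem 9.3]{ENO1}. Theorem \ref{T:EG} is also the last step in the work of Ng and Wang \cite{NW} on Hopf algebras of prime dimension. The question left open in \cite{NW} has since been answered by Guo, Li and Lu \cite{GLL}, and dimension $pq$ in characteristic zero has been settled by Zhen, Liu and Yu \cite{ZLY}.

Neither lifting theorem applies to a Hopf algebra whose dimension is divisible by the characteristic, which is the situation of \cite[Theorem 2.1]{NW}. For semisimple Hopf algebras this leaves two basic problems.

\begin{question}\label{Q}
Let $H$ be a semisimple Hopf algebra over an algebraically closed field of characteristic $p>0$.
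\begin{enumerate}
\item Does the fusion category $\Rep H$ lift to characteristic zero?
\item Is $S^2=\id$?
\end{enumerate}
\end{question}

Part (1) is the Hopf algebra case of a problem from \cite[\S9]{ENO1}. Part (2) is Kaplansky's fifth conjecture \cite{Kap}. It holds in characteristic zero \cite{LR}, and when $p$ is very large compared with $\dim H$ \cite{So,EG}. In those cases $H$ turns out to be cosemisimple.

Suppose that $H^*$ is unimodular, a condition which is necessary for (2). Then $S^4=\id$, and for odd $p$ we may form the integer
\[
t(H)=\dim\ker(S^2-\id)-\dim\ker(S^2+\id).
\]
By \cite{LR}, the hypothesis of Theorem \ref{T:EG} is equivalent to $p\nmid t(H)$. Our main result, Theorem \ref{T:Main}, answers both parts of Question \ref{Q} affirmatively when $p^2\nmid t(H)$. In particular, (1) holds for every involutory semisimple $H$ with $p^2\nmid\dim H$, and here $p=2$ is allowed.

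The earlier lifting theorems rest on the vanishing of the groups that contain the obstructions. In our range these groups need not vanish, as the dual of $\kk[C_p]$ already shows. Instead we kill the first obstruction by averaging with the integral, with no assumption on the dimension (Theorem \ref{T:W2}). We then use Tate duality in the Drinfeld center to show that at most one equation remains to be solved (Theorem \ref{T:Crit}). This second step applies to arbitrary fusion categories.

Averaging of this kind was used by Bichon \cite{Bi1,Bi2} to compare Gerstenhaber--Schack and Hochschild cohomology. The duality argument is modelled on the treatment of periodic group cohomology in \cite[XII.11]{CE}, and the count of relations follows Mazur \cite{Maz}. Our answer to Question \ref{Q} is partial. We do not remove the hypotheses on $H^*$ and $t(H)$, and we lift the category $\Rep H$ but not its fiber functor, so the object obtained in characteristic zero is a quasi-Hopf algebra.

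Section 1 contains the necessary deformation theory and three lemmas. The theorems and their consequences are proved in Section 2.

\section{Preliminary}
Throughout, $\kk$ is algebraically closed of characteristic $p>0$, $W$ is its ring of Witt vectors, and $W_n=W/p^nW$. We follow \cite{EGNO} for tensor categories.

Let $\C$ be a fusion category over $\kk$, and let $\Irr(\C)$ represent its simple objects. After a choice of bases in the multiplicity spaces, the associativity constraint of $\C$ is a finite family of invertible matrices satisfying the pentagon equations. Let $R$ be a complete noetherian local $W$-algebra with residue field $\kk$. A \emph{lifting} $\C_R$ of $\C$ to $R$ is a solution of these equations over $R$ that reduces to the given one. We say that $\C$ \emph{lifts to characteristic zero} if it has a lifting to a discrete valuation ring which is a finite extension of $W$.

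We regard $\C_R$ as an $R$-linear monoidal category. Its objects are finite direct sums of the $V\in\Irr(\C)$, with $\End(V)=R$. The object $\one$ is still a unit, since $\one\ot\one\cong\one$ and tensoring with $\one$ is an equivalence. The category $\C_R$ is rigid, because arbitrary lifts of the evaluation and coevaluation maps have invertible zigzag composites and can be rescaled.

For $V\in\Irr(\C)$, let $e$ and $e'$ be the projections of $V\ot V^*$ and $V^*\ot V$ onto their unique summands isomorphic to $\one$. They give idempotents $e_1=e\ot\id$ and $e_2=a^{-1}(\id\ot e')a$ of $(V\ot V^*)\ot V$, where $a$ is the associator. Define the \emph{squared norm} $|V|^2\in R^\times$ and the \emph{global dimension} by
\begin{equation}\label{E:norm}
e_1e_2e_1=|V|^{-2}e_1,\qquad \dim\C_R=\sum_{V\in\Irr(\C)}|V|^2 .
\end{equation}
Over a field these are the usual invariants of \cite[\S2.1]{ENO1}. We need two facts about fusion categories over an algebraically closed field.

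\begin{enumerate}
\item[(N1)] In characteristic zero, if all Frobenius--Perron dimensions are integers, there is a pivotal structure with $\dim V=\FP V$ for all $V$. In particular $|V|^2=(\FP V)^2$ \cite[Propositions 8.23 and 8.24]{ENO1}.
\item[(N2)] In any characteristic, $|V|^2$ is algebraic over the prime field.
\end{enumerate}
We recall the reason for (N2). There is a tensor isomorphism $\delta:\id\to(-)^{****}$ \cite{ENO2}. Choose $\psi_V:V\to V^{**}$ with $\psi_V^{**}\psi_V=\delta_V$, and let $s_V$ be its categorical trace. Then $s_Vs_U=\sum_X n_{VU}^Xs_X$, where $n_{VU}^X$ is the trace of an involution of $\Hom(X,V\ot U)$. So $s_V$ is an eigenvalue of a matrix over the prime field, and $|V|^2=\pm s_Vs_{V^*}$.

Liftings are governed by the Davydov--Yetter complex of free $R$-modules
\[
C^n(\C_R)=\prod_{V_1,\dots,V_n\in\Irr(\C)}\End_{\C_R}(V_1\ot\dots\ot V_n).
\]
We write $\HH^n(\C)$ for its cohomology when $R=\kk$. The following facts are standard (see \cite{Dav} and \cite[\S\S7, 9]{ENO1}).

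\begin{enumerate}
\item[(D1)] Let $R'\to R$ be a surjection whose kernel $I$ has square zero. If the matrices defining $\C_R$ are lifted arbitrarily to $R'$, the failure of the pentagon is a $4$-cocycle of $C^\bullet(\C_R)\ot_RI$. Its class vanishes if and only if $\C_R$ extends to $R'$.
\item[(D2)] The extensions of $\C_R$ to $R[\epsilon]/(\epsilon^2)$ correspond to the $3$-cocycles of $C^\bullet(\C_R)$.
\item[(D3)] For a fusion category in characteristic zero, the cohomology vanishes in positive degrees \cite[Theorem 2.27]{ENO1}.
\end{enumerate}

From now on $\C_2$ denotes a lifting of $\C$ to $W_2$. The complex $C^\bullet(\C_2)$ defines a Bockstein map
\[
\beta:\HH^n(\C)\longrightarrow\HH^{n+1}(\C).
\]
To study $\beta$ we describe this complex in terms of the center. Consider the central monad
\[
T(X)=\int^{Y}Y^*\ot X\ot Y=\bigoplus_{V\in\Irr(\C)}V^*\ot X\ot V
\]
of $\C_2$, extended to all finitely generated $\Irr(\C)$-graded $W_2$-modules. The free modules $T(X)$ with $X\in\C_2$ are projective, and $\bigoplus_VT(V)$ is a generator. Hence $T$-modules are the same as modules over an algebra $B_2$ that is free of finite rank over $W_2$. The unit object $\one$ is a $T$-module by means of $\varepsilon=\sum_V\ev_V:T(\one)\to\one$.

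Modules over $B=B_2/pB_2$ form the Drinfeld center of $\C$. This is a finite tensor category \cite{EO}, and it is unimodular \cite[Proposition 4.5]{ENO2}. Thus $B$ is self-injective, and the projective cover of its unit object $\bar\one$ has socle $\bar\one$. The algebra $B_2$ is self-injective too. Indeed, its injective cogenerator $\Hom_{W_2}(B_2,W_2)$ is $W_2$-free with projective reduction, and is therefore projective.

The bar resolution $P_n=T^{n+1}(\one)$, $n\ge0$, is a projective resolution of the $B_2$-module $\one$. Adjunction and duality give an isomorphism of complexes
\begin{equation}\label{E:bar}
\Hom_{B_2}(P_n,\one)=\Hom_{\C_2}(T^n(\one),\one)\cong C^n(\C_2).
\end{equation}
The inner faces correspond to merging two adjacent tensor factors, and the outer faces to tensoring with an identity map. This is the identification of \cite{GHS}, which uses only duality and the universal property of the coend.

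\begin{lem}\label{L:factor}
The endomorphism $(\dim\C_2)\id$ of the $B_2$-module $\one$ factors through a projective module.
\end{lem}

\begin{proof}
The projective $B$-module $\bar P_0=P_0/pP_0$ maps onto $\bar\one$. By unimodularity there is a nonzero map $\bar\one\to\bar P_0$. It lifts to a $B_2$-linear map $\iota:\one\to P_0=T(\one)$, because
\[
\Ext^1_{B_2}(\one,pP_0)\cong\Ext^1_B(\bar\one,\bar P_0)=0 .
\]
Let $j_V:\one\to V^*\ot V$ be the morphism with $\ev_Vj_V=1$. Write the components of $\iota$ as $\lambda_Vj_V$ with $\lambda_V\in W_2$.

The $T$-linearity of $\iota$ says that, for every $Y$, the composite
\[
Y^*\ot Y\xrightarrow{\id\ot\iota\ot\id}\bigoplus_U(U\ot Y)^*\ot(U\ot Y)\longrightarrow T(\one)
\]
equals $\iota\circ\ev_Y$. Take $Y=V^*$ and project onto the summand $\one^*\ot\one$ of $T(\one)$. Only $U=V$ contributes, and it does so through the projection $e$ of $V\ot V^*$ onto $\one$. Suppressing associators, we obtain
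\[
\lambda_V\,(\ev_V\ot\id)(\id\ot e)(j_V\ot\id)=\lambda_\one\id_{V^*}.
\]
Since $j_V\ev_V=e'$ and $V^{**}\cong V$, equation \eqref{E:norm} for $V^*$ turns this into $\lambda_V=\lambda_\one|V^*|^2$. As $\iota$ is nonzero modulo $p$, the scalar $\lambda_\one$ is a unit. Finally $\varepsilon\iota=\sum_V\lambda_V=\lambda_\one\dim\C_2$.
\end{proof}

The next lemma takes the place of the vanishing theorem (D3).

\begin{lem}\label{L:Bock}
Suppose that $\dim\C_2\ne0$ in $W_2$. Then one of the following holds:
\begin{enumerate}
\item $\beta$ is injective on $\HH^4(\C)$;
\item $\dim_\kk\HH^4(\C)=1$, and $\beta$ is nonzero on $\HH^3(\C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend the bar resolution to a complete resolution $P=(P_n)_{n\in\mathbb Z}$ of $\one$ over the self-injective algebra $B_2$. Free $W_2$-modules are injective, so $P$ splits over $W_2$. Hence $P/pP$ is a complete resolution of $\bar\one$.

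Let $\mathcal E=\End^\bullet_{B_2}(P)$ be the differential graded endomorphism algebra. Then $\HH^0(\mathcal E)$ is the stable endomorphism ring of $\one$, and the cohomology of $\mathcal E/p\mathcal E\cong p\mathcal E$ is the Tate cohomology ring
\[
\HT^\bullet=\widehat{\Ext}{}^\bullet_B(\bar\one,\bar\one).
\]
The Bockstein map of $\mathcal E$ is a graded derivation of $\HT^\bullet$. By \eqref{E:bar}, the natural map $\mathcal E\to\Hom_{B_2}(P,\one)$ identifies $\HT^n$ with $\HH^n(\C)$ for $n>0$, compatibly with the Bockstein maps. We denote both maps by $\beta$.

Assume that (1) fails, and choose $0\ne x\in\HT^4$ with $\beta(x)=0$. Then $\bar\one$ is not projective, so $\HT^0=\kk$. Since $\dim\C_2\neq0$, it divides $p$ in $W_2$. By Lemma \ref{L:factor}, the element $p\cdot1$ is a coboundary in $\mathcal E$. This means that
\[
\beta(\tau)=1\quad\text{for some }\tau\in\HT^{-1}.
\]

By unimodularity, the Nakayama functor of $B$ fixes $\bar\one$. Auslander--Reiten duality \cite[Chapter IV]{ARS} therefore shows that $\HT^{-1}=\kk\tau$ and that multiplication
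\[
\HT^4\times\HT^{-5}\longrightarrow\HT^{-1}
\]
is a perfect pairing. Choose $y\in\HT^{-5}$ with $xy=\tau$. Applying $\beta$ gives $x\beta(y)=1$. Consequently
\[
\HT^4=x\beta(y)\HT^4\subseteq x\HT^0=\kk x .
\]
Moreover $\tau x\in\HT^3$ satisfies $\beta(\tau x)=x\ne0$. So (2) holds.
\end{proof}

Now let $H$ be a semisimple Hopf algebra over $\kk$, with integral $\Lambda$ normalized by $\varepsilon_H(\Lambda)=1$. Let $g\in H$ be the distinguished group-like element, so that $H^*$ is unimodular exactly when $g=1$. By \cite[Theorem 3]{Rad2},
\begin{equation}\label{E:Rad}
\Lambda_2\ot\Lambda_1=\Lambda_1\ot S^2(\Lambda_2)g .
\end{equation}
Applying $x\ot y\mapsto S(x)y$ gives $S(\Lambda_2)\Lambda_1=g$. Hence $S^2=\id$ implies that $H^*$ is unimodular. Conversely, if $H^*$ is unimodular then $S^4=\id$ by \cite{Rad1}.

Write $\Delta^{(n)}:H\to H^{\ot n}$ for the iterated coproduct. For $x\in H^{\ot n}$ put
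\begin{align*}
\partial x&=1\ot x+\sum_{i=1}^n(-1)^i\Delta_i(x)+(-1)^{n+1}x\ot1,\\
E(x)&=\Delta^{(n)}(\Lambda_1)\,x\,\Delta^{(n)}(S\Lambda_2),
\end{align*}
where $\Delta_i$ applies $\Delta$ to the $i$-th factor. The map $E$ is the adjoint action of $\Lambda$. It is therefore a projection of $H^{\ot n}$ onto the centralizer of $\Delta^{(n)}(H)$.

\begin{lem}\label{L:avg}
If $H^*$ is unimodular, then $E(1\ot x)=1\ot E(x)$ and $E\partial=\partial E$.
\end{lem}

\begin{proof}
The map $E$ commutes with each $\Delta_i$, and the antipode axiom gives $E(x\ot1)=E(x)\ot1$. It remains to consider
\[
E(1\ot x)=\Lambda_1S(\Lambda_4)\ot\Delta^{(n)}(\Lambda_2)\,x\,\Delta^{(n)}(S\Lambda_3).
\]
Applying $\Delta\ot\id$ to \eqref{E:Rad} with $g=1$ gives
\[
\Lambda_2\ot\Lambda_3\ot\Lambda_1=\Lambda_1\ot\Lambda_2\ot S^2(\Lambda_3).
\]
Hence
\[
\Lambda_1S(\Lambda_3)\ot\Lambda_2=S^2(\Lambda_3)S(\Lambda_2)\ot\Lambda_1=1\ot\Lambda,
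\]
and so $E(1\ot x)=1\ot E(x)$.
\end{proof}

Finally, suppose that $H^*$ is unimodular and, if $p=2$, that $S^2=\id$. Each simple $H$-module $V$ is isomorphic to $V^{**}$, so $S^2$ acts on $\End_\kk(V)$ as conjugation by some $u_V$. Since $S^4=\id$, we may take $u_V^2=1$, with $u_V=1$ if $p=2$. Let $d_V\in\mathbb Z$ be the dimension of the $1$-eigenspace of $u_V$ minus the dimension of its $(-1)$-eigenspace. For $p=2$ this is to be read as $d_V=\dim V$. Put
\begin{equation}\label{E:t}
t(H)=\sum_Vd_V^2 .
\end{equation}
For odd $p$ this is the integer defined in the introduction. We have $0<t(H)\le\dim H$, with equality on the right exactly when $S^2=\id$.

The functional $x\mapsto\tr(u_Vx)$ on $\End_\kk(V)=V\ot V^*$ is $H$-invariant and nonzero. By semisimplicity it does not vanish on the invariant vector $\id_V$. Thus $p\nmid d_V$.

\section{Main results}
We begin with the first step of the lifting, which needs no assumption on the dimension.

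\begin{thm}\label{T:W2}
Let $H$ be a semisimple Hopf algebra over $\kk$ with $H^*$ unimodular. Then $\Rep H$ has a lifting $\C_2$ to $W_2$. If $p>2$ or $S^2=\id$, the lifting can be chosen so that $|V|^2=d_V^2$ in $W_2$ for every simple $V$, and then $\dim\C_2=t(H)$ in $W_2$.
\end{thm}

\begin{proof}
For each simple $V$ choose a free $W_2$-module $\tilde V$ lifting $V$, and let $\tilde H=\prod_V\End_{W_2}(\tilde V)$. Lifting the isomorphisms that decompose each $V\ot U$ into simple modules, we obtain an algebra map $\tilde\Delta:\tilde H\to\tilde H\ot\tilde H$ lifting $\Delta$.

The algebra maps $(\tilde\Delta\ot\id)\tilde\Delta$ and $(\id\ot\tilde\Delta)\tilde\Delta$ differ by $p$ times a derivation $H\to H^{\ot3}$. This derivation is inner because $H$ is separable. So there is $\phi\in H^{\ot3}$ such that $\Phi=1+p\phi$ satisfies
\[
(\id\ot\tilde\Delta)\tilde\Delta(h)=\Phi\cdot(\tilde\Delta\ot\id)\tilde\Delta(h)\cdot\Phi^{-1}\qquad(h\in\tilde H).
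\]
Since $E(\phi)$ centralizes $\Delta^{(3)}(H)$, we may subtract it from $\phi$ and assume that
\begin{equation}\label{E:gauge}
E(\phi)=0 .
\end{equation}

The two sides of the pentagon equation are
\[
(1\ot\Phi)\,\tilde\Delta_2(\Phi)\,(\Phi\ot1)\qquad\text{and}\qquad\tilde\Delta_3(\Phi)\,\tilde\Delta_1(\Phi).
\]
Both conjugate the left-bracketed fourfold coproduct into the right-bracketed one, and their ratio is $1+p\,\partial\phi$. Hence $\partial\phi$ centralizes $\Delta^{(4)}(H)$. By Lemma \ref{L:avg} and \eqref{E:gauge},
\[
\partial\phi=E(\partial\phi)=\partial E(\phi)=0 .
\]
So the pentagon equation holds. The finitely generated $W_2$-free $\tilde H$-modules, with tensor product given by $\tilde\Delta$ and associator $\Phi$, form a lifting $\C_2$.

We now compute $|V|^2$. Put $d=d_V$ and $u=u_V$. Lift $u$ to a diagonalizable operator $\tilde u$ on $\tilde V$ with $\tilde u^2=1$ and $\tr\tilde u=d$. Identify the lift of $V^*$, as a $W_2$-module, with the linear dual of $\tilde V$, compatibly with reduction modulo $p$. Let $v_i,v^i$ be dual bases. The projections $e,e'$ have rank one, so they can be written as
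\[
e(v\ot f)=\frac{f(bv)}{\tr(bc)}\sum_icv_i\ot v^i,\qquad
e'(f\ot v)=\frac{f(b'v)}{\tr(b'c')}\sum_iv^i\ot c'v_i .
\]
Their reductions are the corresponding projections in $\Rep H$. We may therefore take
\[
c=1+px_1,\quad b=\tilde u(1+px_2),\quad b'=1+px_3,\quad c'=(1+px_4)\tilde u
\]
with $x_i\in\End_\kk(V)$. Put $x=x_1+x_2+x_3+x_4$. Then
\begin{equation}\label{E:Z}
Z:=c'bcb'=1+px,\qquad \tr(bc)\tr(b'c')=d^2+pd\tr(ux)=d\tr(\tilde uZ).
\end{equation}

Let $e_2^0=\id\ot e'$, so that $e_2=\Phi^{-1}e_2^0\Phi=e_2^0+p[e_2^0,\phi]$. The formulas for $e$ and $e'$ give
\begin{equation}\label{E:TL}
e_1e_2e_1=e\ot\left(\frac{Z}{\tr(bc)\tr(b'c')}+py\right),
\end{equation}
where $y\in\End_\kk(V)$ is defined by $\bar e_1[\bar e_2,\phi]\bar e_1=\bar e\ot y$, and bars denote reduction modulo $p$.

The operators $\bar e_1$ and $\bar e_2$ are $H$-linear, so multiplication by them commutes with the adjoint action $E$ of $\Lambda$. By \eqref{E:gauge} and Lemma \ref{L:avg},
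\[
0=\bar e_1[\bar e_2,E(\phi)]\bar e_1=E\bigl(\bar e_1(1\ot1\ot y)\bigr)=\bar e\ot E(y).
\]
Hence $E(y)=0$, and $\tr(uy)=\tr(uE(y))=0$. By \eqref{E:norm}, the operator in parentheses in \eqref{E:TL} is $|V|^{-2}\id$. Apply the functional $z\mapsto d^{-1}\tr(\tilde uz)$ to it and use \eqref{E:Z}. The result is $|V|^{-2}=d^{-2}$. Summing over $V$ gives $\dim\C_2=t(H)$.
\end{proof}

The second step is a criterion for arbitrary fusion categories. When $\dim\C_2$ is a unit, its first assertion is contained in \cite[Theorem 9.3]{ENO1}.

\begin{thm}\label{T:Crit}
Let $\C$ be a fusion category over $\kk$ which has a lifting $\C_2$ to $W_2$ with $\dim\C_2\ne0$. Then $\C$ lifts to characteristic zero. If moreover all Frobenius--Perron dimensions in $\C$ are integers, then $|V|^2=(\FP V)^2$ in $\C_2$ for every simple $V$.
\end{thm}

\begin{proof}
We treat the two cases of Lemma \ref{L:Bock} separately.

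\emph{Case} (1). Suppose that $\C_2$ has been extended to $W_m$, where $m\ge2$. Lift the associator arbitrarily to $W_{m+2}$. The ideal $p^mW_{m+2}$ has square zero and is a free $W_2$-module of rank one. By (D1), the failure of the pentagon is $p^m\omega$ for a cocycle $\omega\in C^4(\C_2)$. The obstruction to extending from $W_m$ to $W_{m+1}$ is the class of $\omega$ modulo $p$. This class is killed by $\beta$, since $\omega$ is a cocycle, so it is zero. By induction $\C_2$ extends to $W$. The second assertion follows from (N1) applied to the generic fiber.

\emph{Case} (2). Let $Y$ be the affine $W$-scheme of finite type whose points are the associators for the fusion rules of $\C$, with the zigzag composites required to be invertible. Every geometric point of $Y$ is a fusion category. Let $R$ be the completed local ring of $Y$ at the point $\C$. Liftings of $\C$ correspond to local $W$-algebra maps out of $R$. Write
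\[
R=A/J,\qquad A=W[[z_1,\dots,z_h]],
\]
with $h$ minimal. Then $J\subseteq pA+\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of $A$.

We claim that $J$ is principal. By (D1), the obstruction to extending the universal lifting to $A/\mathfrak mJ$ defines a linear map
\[
(J/\mathfrak mJ)^*\longrightarrow\HH^4(\C).
\]
Suppose that it kills a nonzero functional, with kernel $J'/\mathfrak mJ$. Then the universal lifting extends to $A/J'$, so the surjection $A/J'\to R$ has a $W$-algebra section. This section is surjective modulo $pA+\mathfrak m^2$, hence surjective. It follows that $J'=J$, a contradiction. So the linear map is injective. As $\dim\HH^4(\C)=1$, we get $J=fA$ for some $f\in\mathfrak m$.

Next we claim that $p^2\nmid f$. Otherwise $R/p^2R=W_2[[z_1,\dots,z_h]]$. The lifting $\C_2$ is then given by $z_i\mapsto c_i\in pW_2$. By (D2), any $3$-cocycle of $C^\bullet(\C)$ is given by $z_i\mapsto b_i\epsilon$ with $b_i\in\kk$. Choose lifts $\tilde b_i\in W_2$. The assignment $z_i\mapsto c_i+\tilde b_i\epsilon$ defines a $3$-cocycle of $C^\bullet(\C_2)$ lifting the given one. Thus $\beta$ vanishes on $\HH^3(\C)$, contrary to the assumption.

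Also $f$ is not $p$ times a unit, because $R$ maps to $W_2$. In the factorial ring $A$ we therefore have
\begin{equation}\label{E:f}
f=f_0\quad\text{or}\quad f=pf_0,\qquad\text{where }f_0\in\mathfrak m\text{ and }p\nmid f_0 .
\end{equation}
Let $f_1$ be a prime factor of $f_0$. Then $A/f_1A$ is a quotient of $R$ and is a complete local domain in which $p\ne0$. Extend $p$ to a system of parameters $p,w_1,\dots,w_r$ of this domain. Its quotient by a minimal prime over $(w_1,\dots,w_r)$ is a one-dimensional domain which is finite over $W$. The normalization of that quotient is a discrete valuation ring, finite over $W$, to which $\C$ lifts.

Now assume that the Frobenius--Perron dimensions are integers. Consider the regular function
\[
\eta=|V|^2-(\FP V)^2
\]
on $Y$. The generic fiber of $Y$ is smooth by (D1) and (D3), and $\eta$ vanishes at all of its geometric points by (N1). So $\eta$ is killed by a power of $p$. Let $\tilde\eta\in A$ represent the image of $\eta$ in $R$. By \eqref{E:f} we have $f_0\mid\tilde\eta$.

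If $f=f_0$, this says that $\eta=0$ in $R$. If $f=pf_0$, then $R/pR=\kk[[z_1,\dots,z_h]]$. Apply (N2) over an algebraic closure of the fraction field of this ring. It shows that $\tilde\eta$ is constant modulo $p$. The constant is zero because $f_0\in\mathfrak m$. Hence $pf_0\mid\tilde\eta$, and again $\eta=0$ in $R$. Specializing along $R\to W_2$ completes the proof.
\end{proof}

We can now address Question \ref{Q}.

\begin{thm}\label{T:Main}
Let $H$ be a semisimple Hopf algebra over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $S^2=\id$ and $p^2\nmid\dim H$, then $\Rep H$ lifts to characteristic zero.
\item If $p>2$, $H^*$ is unimodular and $p^2\nmid t(H)$, then $S^2=\id$ and $\Rep H$ lifts to characteristic zero.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), the dual $H^*$ is unimodular by \eqref{E:Rad}, and $t(H)=\dim H$. So in both cases Theorem \ref{T:W2} gives a lifting $\C_2$ with $\dim\C_2=t(H)\ne0$. By Theorem \ref{T:Crit}, the category $\Rep H$ has a lifting $\C_{\mathcal O}$ to a discrete valuation ring $\mathcal O$ of characteristic zero. Comparing the squared norms in the two theorems, we also get
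\begin{equation}\label{E:sq}
d_V^2\equiv(\dim V)^2\pmod{p^2}
\end{equation}
for all simple $V$. In particular $p\nmid\dim V$.

It remains to prove that $S^2=\id$ in (2). By (N1), the geometric generic fiber of $\C_{\mathcal O}$ has a pivotal structure $\psi$ in which $\psi_V$ has trace $\dim V$. A generator of $\Hom_{\C_{\mathcal O}}(V,V^{**})$ has trace in $\mathcal O^\times$, since its reduction is a nonzero multiple of $d_V$. As $\dim V\in\mathcal O^\times$, each $\psi_V$ is an isomorphism defined over $\mathcal O$. So $\psi$ reduces to a pivotal structure on $\Rep H$. Equivalently, there is a group-like element $u\in H$ with
\[
S^2(h)=uhu^{-1},\qquad\tr_V(u)=\dim V\ \text{ in }\kk .
\]

Since $\tr_V(u^{-1})=\tr_{V^*}(u)$, we have $\tr_V(u^{-1})=\tr_V(u)\ne0$ for simple $V$. The element $u^2$ is central because $S^4=\id$, so it acts on $V$ by the scalar $\tr_V(u)/\tr_V(u^{-1})=1$. Hence $u^2=1$, and we may take $u_V$ to be the action of $u$. Then $d_V\equiv\dim V\not\equiv0\pmod p$. As $p$ is odd, \eqref{E:sq} improves this to
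\[
d_V\equiv\dim V\pmod{p^2}.
\]

Suppose that $u\ne1$. By the Nichols--Zoeller theorem \cite{NZ}, $H$ is free over $\kk[\langle u\rangle]$. The two eigenspaces of left multiplication by $u$ then have the same dimension, which means that $\sum_Vd_V\dim V=0$. By \eqref{E:t},
\[
t(H)=\sum_Vd_V^2\equiv\sum_Vd_V\dim V=0\pmod{p^2},
\]
contrary to the hypothesis. Therefore $u=1$ and $S^2=\id$.
\end{proof}

\begin{cor}
Let $H$ be a Hopf algebra of dimension less than $p^2$ over an algebraically closed field of characteristic $p>2$. If $H$ is semisimple and $H^*$ is unimodular, or if $H$ is cosemisimple and unimodular, then $S^2=\id$.
\end{cor}

\begin{proof}
The two hypotheses are dual to each other. Under the first one we have $0<t(H)\le\dim H<p^2$, so Theorem \ref{T:Main}(2) applies.
\end{proof}

A lifting has the same fusion rules as the original category. Results on fusion rules in characteristic zero therefore carry over, even when $p$ divides the dimension.

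\begin{cor}
Let $H$ be an involutory semisimple Hopf algebra over $\kk$ with $p^2\nmid\dim H$. Then the Grothendieck ring of $H$ is isomorphic, as a based ring, to that of a semisimple complex quasi-Hopf algebra of the same dimension. In particular, if $\dim H=pq^n$ with $q\ne p$ prime and $n\ge0$, then the dimension of each simple $H$-module divides $\dim H$, and $H^*$ has a nontrivial group-like element.
\end{cor}

\begin{proof}
The generic fiber of the lifting in Theorem \ref{T:Main}(1) is defined over a finitely generated field, which embeds in $\mathbb C$. We obtain a complex fusion category with the fusion rules of $\Rep H$. Its Frobenius--Perron dimensions are integers, so it is the module category of a semisimple quasi-Hopf algebra \cite[Theorem 8.33]{ENO1}.

A complex fusion category of Frobenius--Perron dimension $pq^n$ is solvable \cite[Theorem 1.6]{ENO3}. Hence the dimensions of its simple objects divide $pq^n$, and it has a nontrivial invertible object \cite[Theorem 1.5 and Proposition 4.5]{ENO3}. Both properties depend only on the based ring.
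\end{proof}

\end{document}
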